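\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the stability of absolutely continuous spectrum on trees of finite cone type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nearest neighbor operators on trees generated by a substitution matrix. Keller proved that their spectrum is purely absolutely continuous and that, away from finitely many energies, it remains so under weak random potentials. We give a short, self-contained proof. The recursion for the Green functions is linear up to an error which is bounded by their distance to the free Green functions in a hyperbolic semi metric. This controls the first moment of the distance by the second, while convexity controls the second by the square of the first. Continuity in the coupling constant then shows that both are small. The same argument covers radial label symmetric potentials.
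\end{abstract}

\section{Introduction}

Trees were the first graphs on which absolutely continuous spectrum was shown to survive weak extensive disorder. For regular trees this is due to Klein \cite{Kl}, who used supersymmetry and an implicit function theorem. Aizenman, Sims and Warzel \cite{ASW} obtained persistence, without purity, by another method. Froese, Hasler and Spitzer \cite{FHS} introduced the approach through moments of a hyperbolic semi metric $\gm$.

In his thesis \cite{Ke}, see also \cite{KLW1,KLW2}, Keller extended Klein's theorem to a class of trees of finite cone type and to potentials which may be dependent along rays. His proof expands the recursion over two spheres and averages over label preserving permutations. It then establishes a uniform contraction by a case analysis of moduli, imaginary parts and angles. Sadel \cite{Sa} adapted Klein's method to these trees for i.i.d.\ potentials, with a possibly infinite set of excluded energies.

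For a single label, simpler proofs have since been found. Arras and Bordenave \cite{AB} exploit the convexity of $\gm$. Drogin and Smart \cite{DS} deduce from convexity that $\gm$ has small relative variance. They then use strict convexity to show that independent copies of the Green function are close to each other, and finally locate their common value. Jak\v si\'c and Last \cite{JL} give a short sequential version of these three steps for i.i.d.\ potentials with a density, and conclude with a zero--one law and a structure theorem for Anderson type operators. A short proof of existence without purity is found in \cite{JLW}.

Here we prove the theorem of \cite{Ke} on random potentials in its full generality, together with the other two main theorems of that work. Let $\gm_x$ be the $\gm$-distance between the perturbed and the free truncated Green function at a vertex $x$, and let $\lm$ be the coupling constant. The proof consists of the two inequalities
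\[
\sup_x\EE\gm_x^2\le C\Big(\sup_x(\EE\gm_x)^2+\lm^4\Big),
\qquad
\sup_x\EE\gm_x\le C\Big(\sup_x\EE\gm_x^2+\lm^2\Big).
\]
The first is a weighted form of the variance estimate of \cite{DS,JL}. The second is the new ingredient. It comes from the elementary identity \eqref{e:identity}, which linearizes the recursion with an error of at most $\gm_x$ on the whole upper half plane. Together the inequalities force the second moment to be either of order $\lm^4$ or bounded away from zero, and continuity in $\lm$ rules out the latter. This replaces the contraction analysis of \cite{Ke,KLW2} as well as the strict convexity and concentration steps of \cite{DS,JL}. Linearizing at the free solution is also the idea behind \cite{Kl,Sa}, and continuity arguments of this kind are familiar from local laws for random matrices.

Section~\ref{s:results} contains the statements and Section~\ref{s:basic} some standard facts. The unperturbed operator is treated in Section~\ref{s:free}. The main theorem is proven in Section~\ref{s:random}, and one step of that proof is modified in Section~\ref{s:radial} to handle radial potentials.

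\section{Models and results}\label{s:results}

\subsection{Trees and label invariant operators}

Let $\A$ be a finite set of labels and $M:\A\times\A\to\N_0$ a matrix such that
\begin{itemize}
\item[(M0)] $M\ge2$ in case $\A$ is a singleton,
\item[(M1)] $M_{j,j}\ge1$ for every $j\in\A$,
\item[(M2)] some power of $M$ has only positive entries.
\end{itemize}
We consider a tree with vertex set $\V$, root $o$ and labeling $a:\V\to\A$ in which every vertex of label $j$ has $M_{j,k}$ forward neighbors of label $k$. We write $S_x$ for the set of forward neighbors of $x$, $\V_x$ for the vertex set of its forward tree and $|x|$ for its distance to $o$. The assumptions imply that every label occurs and that each $S_x$ has at least two elements.

A \emph{label invariant operator} acts on $\ell^2(\V,\nu)$ by
\[
(T\varphi)(x)=\sum_{y\sim x}t(x,y)\varphi(y)+w(x)\varphi(x).
\]
Here $\nu(x)>0$ and $w(x)\in\R$ depend only on $a(x)$. For $y\in S_x$ we require that $t(x,y)\nu(x)=\overline{t(y,x)}\nu(y)\ne0$ and that $|t(x,y)|$ depends only on $(a(x),a(y))$.

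Conjugation with $\sqrt\nu$, and with phases chosen successively from the root, does not affect potentials. We therefore assume from now on that $\nu\equiv1$ and $t(x,y)=t(y,x)=:t_y>0$ for $y\in S_x$. For $a(x)=j$ we put
\[
m_j=w(x),\qquad m_{j,k}=\sum_{y\in S_x,\;a(y)=k}t_y^2 .
\]
We call $T$ a \emph{regular tree operator} if, in this normalization, both $m_j$ and $\sum_km_{j,k}$ are independent of $j$.

\begin{Thm}[Label invariant operators]\label{main1}
The spectrum of a label invariant operator is a finite union of intervals and is purely absolutely continuous.
\end{Thm}

\subsection{Potentials}

A function on $\V$ is \emph{radial label symmetric} if its value at $x$ depends only on $(|x|,a(x))$.

\begin{Thm}[Radial label symmetric potentials]\label{main2}
Suppose the label invariant operator $T$ is not a regular tree operator. Then there is a finite set $\Sigma_0\subset\sigma(T)$ with the following property. For each compact $I\subseteq\sigma(T)\setminus\Sigma_0$ there is $\lm_0>0$ such that
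\begin{equation}\label{e:ac}
I\subseteq\sigma_{\rm ac}(T+\lm v)\qquad\text{and}\qquad I\cap\sigma_{\rm sing}(T+\lm v)=\emptyset
\end{equation}
for all $\lm\in[0,\lm_0]$ and all radial label symmetric $v:\V\to[-1,1]$.
\end{Thm}

A \emph{random potential} is a family $v=(v_x)_{x\in\V}$ of random variables with values in $[-1,1]$ such that
\begin{itemize}
\item[(P1)] $v|_{\V_x}$ and $v|_{\V_y}$ are independent whenever $\V_x\cap\V_y=\emptyset$,
\item[(P2)] $v|_{\V_x}$ and $v|_{\V_y}$ have the same law, under a label preserving isomorphism of the forward trees, whenever $a(x)=a(y)$.
\end{itemize}
The displayed form of (P1) in \cite{Ke} names only $v_x$ and $v_y$. Independence of the restrictions to forward trees is what is described and used in Chapter~4 there. We need it only for pairs of forward trees.

\begin{Thm}[Random potentials]\label{main3}
For every label invariant operator $T$ there is a finite set $\Sigma_0\subset\sigma(T)$ with the following property. For each compact $I\subseteq\sigma(T)\setminus\Sigma_0$ there is $\lm_0>0$ such that, for all $\lm\in[0,\lm_0]$ and all random potentials $v$, the statement \eqref{e:ac} holds almost surely.
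\end{Thm}

\section{Basic concepts}\label{s:basic}

Let $H=T+\lm v$ with $|v|\le1$ and $\lm\in[0,1]$, and let $z=E+i\eta$ lie in the open upper half plane $\h$. The \emph{Green function} is $G_x=\langle\delta_x,(H-z)^{-1}\delta_x\rangle$. The \emph{truncated Green function} $\Gm_x$ is the same quantity for the restriction of $H$ to $\V_x$. Both take values in $\h$, and $G_o=\Gm_o$. The Schur complement formula gives
\begin{align}
-\frac1{\Gm_x}&=z-w(x)-\lm v_x+\sum_{y\in S_x}t_y^2\,\Gm_y,\label{e:rec}\\
G_y&=\Gm_y+t_y^2\,\Gm_y^2\,G_x,\qquad y\in S_x.\label{e:G}
\end{align}
For $x\ne o$ it also shows that $-1/G_x$ equals the right hand side of \eqref{e:rec} plus a term in $\h$, which comes from the backward neighbor. Taking imaginary parts we get, for all $x$,
\begin{equation}\label{e:Gbound}
|G_x|\le (t_y^2\Im\Gm_y)^{-1},\qquad y\in S_x.
\end{equation}

The spectral measure $\mu_x$ of $\delta_x$ is the vague limit of $\pi^{-1}\Im G_x(E+i\eta)\,dE$ as $\eta\downarrow0$. Hence, for open $J\subset\R$,
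\begin{equation}\label{e:criterion}
\liminf_{\eta\downarrow0}\int_J|G_x(E+i\eta)|^2\,dE<\infty
\quad\Longrightarrow\quad\mu_x\text{ is absolutely continuous on }J.
\end{equation}
Indeed, the Cauchy--Schwarz inequality yields $|\int f\,d\mu_x|\le C\|f\|_{L^2(J)}$ for $f\in C_c(J)$. This is the criterion used in \cite{Kl}.

Finally, for $g,h\in\h$ let $X=(g-h)/\Im h$, so that $1+\Im X=\Im g/\Im h$. The semi metric of \cite{FHS} is
\begin{equation}\label{e:gm}
\gm(g,h)=\frac{|g-h|^2}{\Im g\,\Im h}=\frac{|X|^2}{1+\Im X}.
\end{equation}
It satisfies $\gm(-1/g,-1/h)=\gm(g,h)$. Moreover, $|X|\ge|\Im X|$ implies
\begin{equation}\label{e:ratio}
\frac{\Im h}{\Im g}=\frac1{1+\Im X}\le2+\gm(g,h).
\end{equation}

\section{The unperturbed operator}\label{s:free}

For $\lm=0$ the function $\Gm_x$ depends only on $j=a(x)$, and we denote it by $h_j$. The recursion \eqref{e:rec} and its imaginary part read
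\begin{equation}\label{e:free}
-\frac1{h_j}=z-m_j+\sum_km_{j,k}h_k,\qquad
\frac{\Im h_j}{|h_j|^2}=\eta+\sum_km_{j,k}\Im h_k .
\end{equation}
Let $\Sigma$ be the largest open subset of $\R$ such that all $h_j$ extend to continuous maps $\h\cup\Sigma\to\h$. The following proposition contains Theorem~\ref{main1}. Its proof takes the a priori bounds from \cite{Ke}. The rest follows from algebraicity of the Green functions, a well known phenomenon on periodic trees, see \cite[Section~6]{ABS}.

\begin{prop}[Band structure]\label{p:free}
The set $\Sigma$ is a finite union of open intervals, $\sigma(T)=\overline\Sigma$, and $T$ has purely absolutely continuous spectrum.
\end{prop}

\begin{proof}
Keeping only the term $k=j$ in the second equation of \eqref{e:free} gives $|h_j|\le m_{j,j}^{-1/2}$. By the first equation, $1/|h_j|$ is then bounded for bounded $z$. The second equation and (M2) now show that all ratios $\Im h_j/\Im h_k$ are bounded for bounded $z$.

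Let $K$ be the field of meromorphic functions on $\h$ generated by $\R(z)$ and the $h_j$. If $K$ were not algebraic over $\R(z)$, it would have a nonzero derivation $D$ vanishing on $\R(z)$: differentiate with respect to one element of a transcendence basis and extend to $K$, which is possible in characteristic zero \cite[Ch.~VIII, \S5]{La}. Applying $D$ to the first equation of \eqref{e:free} gives $Dh_j=h_j^2\sum_km_{j,k}Dh_k$. The determinant of this linear system,
\begin{equation}\label{e:det}
\Delta=\det\big(1-\diag(h_j^2)\,(m_{j,k})\big),
\end{equation}
tends to $1$ as $\eta\to\infty$, because $|h_j|\le1/\eta$. So $\Delta\ne0$ in $K$ and all $Dh_j$ vanish, a contradiction.

Thus each $h_j$ has a monic minimal polynomial $Q_j(z,\cdot)$ over $\R(z)$. Let $F\subset\R$ be the finite set of real poles of the coefficients and real zeros of the discriminants of the $Q_j$. Near a point of $\R\setminus F$ the roots of $Q_j$ are distinct holomorphic functions, and $h_j$ is one of them. So $h_j$ extends continuously to $\R\setminus F$. A simple root of a real polynomial stays real under small real perturbations. Hence the set where $h_j$ is real is open and closed in $\R\setminus F$. As the imaginary parts are comparable, each component of $\R\setminus F$ either lies in $\Sigma$ or has all $h_j$ real on it. In particular, $\Sigma$ is a finite union of intervals.

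By \eqref{e:G}, each $G_x$ is a real polynomial in the $h_j$. It is therefore bounded, and $\mu_x$ has the density $\pi^{-1}\Im G_x(E+i0)$. This density vanishes outside $\Sigma\cup F$, and for $x=o$ it is positive on $\Sigma$.
\end{proof}

\section{Random potentials}\label{s:random}

\subsection{Mean value bounds}

Write $h_x=h_{a(x)}(z)$ and $\gm_x=\gm(\Gm_x,h_x)$. We deduce Theorem~\ref{main3} from the case $q=2$ of the following result, which is \cite[Theorem~4.2]{Ke} with an explicit rate.

\begin{thm}[Moment bound]\label{t:moment}
Let $I\subset\Sigma$ be compact and $q\ge1$. There are $\lm_0>0$ and $C$ such that
\[
\EE\gm_x^{\,q}\le C\lm^{2q}
\]
for all $x\in\V$, $z\in I+i(0,1]$, $\lm\in[0,\lm_0]$ and all random potentials.
\end{thm}

Fix $I$ and $z\in I+i(0,1]$. The $h_j$ lie in a compact subset of $\h$ which depends only on $T$ and $I$. Constants below depend only on $T$, $I$ and the order of the moment considered. For $y\in S_x$ define
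\[
X_x=\frac{\Gm_x-h_x}{\Im h_x},\qquad
\zeta_x=\frac{h_x^2}{|h_x|^2},\qquad
\beta_x=\frac{|h_x|^2}{\Im h_x},\qquad
p_y=\beta_x\,t_y^2\Im h_y .
\]
The $p_y$ are essentially the weights of \cite{Ke}. By \eqref{e:free} we have $\sum_{y\in S_x}p_y=1-\beta_x\eta\le1$. The weights are uniformly bounded away from zero and $S_x$ has at least two elements, so there is a constant $\kappa$ with
\begin{equation}\label{e:kappa}
\sum_{y\in S_x}p_y^2\le\max_{y\in S_x}p_y\le\kappa<1 .
\end{equation}

\subsection{One step of the recursion}

The estimates of this subsection hold for each realization of the potential. Sums over $y$ run through $S_x$.

\begin{lemma}[One step estimates]\label{l:step}
For every $x\in\V$,
\begin{align}
\Big|X_x-\zeta_x\sum_yp_yX_y\Big|&\le\gm_x+C\lm,\label{e:linear}\\
\sqrt{\gm_x}&\le\Big(\sum_yp_y\gm_y\Big)^{1/2}+C\lm\,(2+\sqrt{\gm_x}),\label{e:convex}\\
\sqrt{\gm_x}&\le|X_x|+\gm_x.\label{e:compare}
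\end{align}
\end{lemma}

\begin{proof}
Subtracting the free recursion from \eqref{e:rec} and multiplying by $\beta_x$ gives
\[
Y:=\beta_x\Big(\frac1{h_x}-\frac1{\Gm_x}\Big)=\sum_yp_yX_y-\lm\beta_xv_x .
\]
The first expression for $Y$ shows $\zeta_xY=X_xh_x/\Gm_x$, that is,
\begin{equation}\label{e:identity}
X_x-\zeta_xY=\frac{(\Gm_x-h_x)^2}{\Gm_x\Im h_x}.
\end{equation}
Since $|\Gm_x|\ge\Im\Gm_x$, the right hand side has modulus at most $\gm_x$. This proves \eqref{e:linear}.

Next, $\Im(-1/h_x)=1/\beta_x$, so $Y$ is the quantity $X$ of \eqref{e:gm} for the pair $(-1/\Gm_x,-1/h_x)$. With $b=1+\Im Y$ we therefore have $\gm_x=|Y|^2/b$, and \eqref{e:ratio} gives $b^{-1/2}\le2+\sqrt{\gm_x}$. As $v_x$ is real, $b\ge\sum_yp_y(1+\Im X_y)$. By \eqref{e:gm} and the Cauchy--Schwarz inequality,
\[
\Big|\sum_yp_yX_y\Big|\le\sum_yp_y\sqrt{\gm_y(1+\Im X_y)}\le\Big(\sum_yp_y\gm_y\Big)^{1/2}b^{1/2}.
\]
Inserting this into $\sqrt{\gm_x}=|Y|\,b^{-1/2}$ proves \eqref{e:convex}.

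Finally, \eqref{e:gm} gives $\gm_x=|X_x|^2-\gm_x\Im X_x\le(|X_x|+\gm_x)^2$, which is \eqref{e:compare}.
\end{proof}

\subsection{Two inequalities between moments}

Let $\|\cdot\|_q$ be the $L^q$ norm of the probability space, and set
\[
N_n=\sup_{x\in\V}\|\sqrt{\gm_x}\|_{2n},\qquad n\in\N.
\]
We have $|\Gm_x|\le1/\eta$ and $\Im\Gm_x\ge\eta\,(\|T\|+1+|z|)^{-2}$. So for fixed $z$ all $\Gm_x$ stay in one compact subset of $\h$, and all moments below are finite. By the resolvent identity, $\Gm_x$ is Lipschitz in $\lm$ with constant $\eta^{-2}$. Hence, for fixed $z$, each $N_n$ is a continuous function of $\lm\in[0,1]$ which vanishes at $\lm=0$.

Note also that $\Gm_x$ is a function of $v|_{\V_x}$. By (P1) the $\Gm_y$, $y\in S_x$, are pairwise independent, and by (P2) the law of $\Gm_x$ depends only on $a(x)$.

\begin{lemma}[Higher moments]\label{l:high}
For each $n\ge2$ there are constants $\lm_n>0$ and $C$ such that $N_n\le C(N_{n-1}+\lm)$ for $\lm\le\lm_n$.
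\end{lemma}

\begin{proof}
Jensen's inequality gives $(\sum_yp_y\gm_y)^{n-1}\le\sum_yp_y\gm_y^{n-1}$. Therefore
\[
\EE\Big(\sum_yp_y\gm_y\Big)^n\le\sum_{y,y'}p_yp_{y'}\,\EE\big(\gm_y\gm_{y'}^{n-1}\big)\le\kappa N_n^{2n}+N_{n-1}^{2n}.
\]
Here we used \eqref{e:kappa} for $y=y'$, and independence and $N_1\le N_{n-1}$ for $y\ne y'$. Taking $L^{2n}$ norms in \eqref{e:convex} yields
\[
N_n\le\kappa^{1/(2n)}N_n+N_{n-1}+C\lm(2+N_n).
\]
For small $\lm$ the terms with $N_n$ can be absorbed on the left.
\end{proof}

\begin{lemma}[First moment]\label{l:low}
We have $N_1\le C(N_2^2+\lm)$.
\end{lemma}

\begin{proof}
By \eqref{e:linear},
\begin{equation}\label{e:L2}
\Big\|X_x-\zeta_x\sum_yp_yX_y\Big\|_2\le\eps:=N_2^2+C\lm .
\end{equation}
We bound the fluctuation and the mean of $X_x$ separately.

\emph{Fluctuation.} Let $s=\sup_x\|X_x-\EE X_x\|_2$. Centering does not increase the $L^2$ norm, and the centered $X_y$, $y\in S_x$, are orthogonal. So \eqref{e:L2} and \eqref{e:kappa} give $s\le\sqrt\kappa\,s+\eps$, that is, $s\le C\eps$.

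\emph{Mean.} For $a(x)=j$ write $\xi_j=\EE X_x$, $\zeta_j=\zeta_x$ and
\[
P_{j,k}=\sum_{y\in S_x,\;a(y)=k}p_y=\frac{|h_j|^2}{\Im h_j}\,m_{j,k}\Im h_k .
\]
Then \eqref{e:L2} implies $|\xi_j-\zeta_j\sum_kP_{j,k}\xi_k|\le\eps$. Choose $j$ with $|\xi_j|$ maximal. Since $\sum_{k\ne j}P_{j,k}\le1-P_{j,j}$,
\[
\eps\ge\big(|1-\zeta_jP_{j,j}|-(1-P_{j,j})\big)|\xi_j|
\ge P_{j,j}(1-\Re\zeta_j)\,|\xi_j|
=2m_{j,j}(\Im h_j)^2\,|\xi_j| .
\]
By (M1) we have $m_{j,j}>0$, so $\sup_x|\EE X_x|\le C\eps$.

Altogether $\sup_x\|X_x\|_2\le C\eps$, and \eqref{e:compare} gives $N_1\le C\eps+N_2^2$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:moment}]
By Lemmas~\ref{l:high} and~\ref{l:low} there is $C_0$, independent of $z$ and $v$, such that
\[
N_2\le C_0(N_2^2+\lm),\qquad\lm\le\lm_2 .
\]
Choose $\lm_0\in(0,\lm_2]$ with $\lm_0<1/(4C_0^2)$. For $\lm\le\lm_0$ the inequality excludes the value $N_2=1/(2C_0)$. Since $N_2$ is continuous in $\lm$ and vanishes at $0$, it stays below that value on $[0,\lm_0]$. Hence $N_2\le N_2/2+C_0\lm$, that is, $N_2\le2C_0\lm$. After decreasing $\lm_0$, Lemma~\ref{l:high} gives $N_n\le C\lm$ by induction, up to any fixed integer $n\ge q$.
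\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The set $\Sigma_0=\sigma(T)\setminus\Sigma$ is finite by Proposition~\ref{p:free}. Given a compact $I\subset\Sigma$, choose an open $J\supset I$ whose closure is a compact subset of $\Sigma$. Apply Theorem~\ref{t:moment} to $\overline J$ with $q=2$. For $\lm\le\lm_0$, the bounds \eqref{e:ratio} and \eqref{e:Gbound} give
\[
\EE(\Im\Gm_x)^{-2}\le C,\qquad\EE|G_x|^2\le C,\qquad x\in\V,\ z\in J+i(0,1].
\]
By the second bound, Fubini's theorem and Fatou's lemma, the hypothesis of \eqref{e:criterion} holds almost surely for all $x$. So $J\cap\sigma_{\rm sing}(H)=\emptyset$ almost surely.

If $E\in J\setminus\sigma(H)$, then $\Im\Gm_o(E+i\eta)\to0$ as $\eta\downarrow0$. For fixed $E$ this has probability zero, by the first bound and Fatou's lemma. Thus, almost surely, the closed set $\sigma(H)$ contains all rational points of $J$, and hence $J$. It follows that $J\subseteq\sigma_{\rm ac}(H)$.
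\end{proof}

\section{Radial label symmetric potentials}\label{s:radial}

A deterministic potential satisfies (P1), and (P2) entered Section~\ref{s:random} only through the bound on the mean in Lemma~\ref{l:low}. So only this bound needs a new proof. As in \cite{Ke,KLW1}, we use that the $h_j$ point in different directions.

\begin{lemma}[The exceptional energy]\label{l:exceptional}
If $T$ is not a regular tree operator, then there is at most one $E\in\Sigma$ at which all $h_j(E)$ have the same argument.
\end{lemma}

\begin{proof}
Suppose $h_j(E)=r_je^{i\theta}$ for all $j$, with $r_j>0$ and $\theta\in(0,\pi)$. Then \eqref{e:free} becomes
\[
r_j\sum_km_{j,k}r_k=1,\qquad(E-m_j)\,r_j=-2\cos\theta .
\]
The first system has at most one positive solution. Indeed, given two solutions $r,r'$, let $c\ge1$ be the largest of all ratios $r_k/r_k'$ and $r_k'/r_k$, say $r_j=cr_j'$. Then $r_jr_k\ge r_j'r_k'$ for all $k$, so $1\ge1+(c^2-1)m_{j,j}(r_j')^2$ and $c=1$.

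If there were two such energies $E\ne E'$, they would thus share the same $r$. By the second system, $(E-E')r_j$ would be independent of $j$. Then so would $r_j$, $m_j$ and $\sum_km_{j,k}$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\Sigma_0$ consist of $\sigma(T)\setminus\Sigma$ and the energy of Lemma~\ref{l:exceptional}, if there is one. Let $I\subseteq\sigma(T)\setminus\Sigma_0$ be compact. Let $\ell$ be the number of labels and $L=(\zeta_jP_{j,k})_{j,k}$. We claim that $\|L^\ell\|<1$ for all $z\in I+i[0,1]$, where $\|\cdot\|$ is the maximal absolute row sum.

For $\eta>0$ the row sums of $P$ are less than one, so the claim is clear. Let $\eta=0$ and $j\in\A$, and choose $k$ with $\zeta_k\ne\zeta_j$. By (M1) and (M2) there is a walk of $\ell-1$ steps from $j$ to $k$ along nonzero entries of $L$. Adding a loop at its beginning or at its end produces two nonzero terms of $(L^\ell)_{j,k}$ with different arguments. Hence $|(L^\ell)_{j,k}|<(P^\ell)_{j,k}$, and the claim follows. By compactness, $\|L^\ell\|\le c$ for a constant $c<1$.

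For radial label symmetric $v$ we can write $X_x=\xi_{|x|,a(x)}$. Iterating \eqref{e:L2} $\ell$ times gives
\[
\Big|X_x-\sum_k(L^\ell)_{a(x),k}\,\xi_{|x|+\ell,k}\Big|\le\ell\eps ,
\]
where the sum runs over the labels occurring in $\V_x$ at distance $\ell$ from $x$. Therefore $\sup_x|X_x|\le\ell\eps/(1-c)$, which is the required bound on the mean. The rest of Section~\ref{s:random} applies unchanged, with $\overline J\subset\Sigma\setminus\Sigma_0$.
\end{proof}

\section{Remarks}

(1.) With $\EE X_x$ in place of $X_x$, the last proof also covers random $v$ which satisfy (P1), and satisfy (P2) only for $|x|=|y|$. So the conclusion of Theorem~\ref{main2} holds almost surely for such potentials.

\medskip\noindent
(2.) Theorem~\ref{main3} remains true if (M0)--(M2) are replaced by the assumption that $M$ is irreducible and all its row sums are at least two. The proof that $K$ is algebraic did not use (M1). A nonzero element of $K$ extends continuously and without zeros to all but finitely many real points, as one sees from its minimal polynomial. Enlarge $F$ by these points for the $h_j$ and for the determinant $\Delta$ of \eqref{e:det}. Then the argument of Proposition~\ref{p:free}, applied locally in $\R\setminus F$, shows $\sigma(T)\setminus F=\Sigma\setminus F$. Moreover, $\det(1-L)=\Delta$, and $\|L\|<1$ for $\eta>0$. So $(1-L)^{-1}$ is bounded on $I+i[0,1]$ for compact $I\subset\Sigma\setminus F$. This gives the bound on the mean in Lemma~\ref{l:low}, and the rest of the proof is unchanged. The condition $\Delta\neq0$ is one of the nondegeneracy conditions of \cite{Sa}.

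\end{document}
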